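\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The speed of RWRC: a short proof]{A short proof of the Berger--Salvi theorem on the speed of Random Walks among Random Conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the random walk among stationary ergodic conductances on $\Z^2$. Berger and Salvi proved that its speed is zero if $E[\log^\alpha\omega_e]<\infty$ for some $\alpha>1$, while for $\alpha<1$ this condition allows the speed to be non-zero, or not to exist. We give a short self-contained proof, which also covers $\alpha=1$. Both counterexamples come from one explicit formula, built on nested periodic grids. The walk is forced through a known sequence of grid corners, and its speed is read off from their coordinates.
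\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions and notations}
An \emph{environment} $\omega$ assigns a \emph{conductance} $\omega_e\in(0,\infty)$ to each nearest neighbor edge $e$ of $\Z^2$. We call a law $P$ on environments, with expectation $E$, \emph{admissible} if
\begin{itemize}
\item it is invariant and ergodic under the group of translations of $\Z^2$;
\item all the $\omega_e$, whether $e$ is horizontal or vertical, have the same law.
\end{itemize}
Given $\omega$, put $\pi(z)=\sum_{z'\sim z}\omega_{\{z,z'\}}$. The random walk among random conductances (RWRC) is the Markov chain $X_n=(X_n^1,X_n^2)$ with transition kernel
\[
L(z,z')=\frac{\omega_{\{z,z'\}}}{\pi(z)},\qquad z'\sim z.
\]
It is reversible with respect to $\pi$. We write $P^\omega$ for its law when $X_0=0$, and $\PP=\int P^\omega\,P(d\omega)$ for the annealed law. See \cite{Biskup} for a survey of the model.

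Throughout, $|z|$ is the $\ell^1$ norm, $e_1=(1,0)$, $e_2=(0,1)$, and $\log^\alpha t$ stands for $(\log^+t)^\alpha$, where $\log^+t=\max\{\log t,0\}$. Thus nothing is assumed about small conductances.

\subsection{Main question}
Which moments of the conductances force $X_n/n$ to tend to zero? Berger and Salvi \cite{BS} found that the threshold is the first moment of the logarithm. Our purpose is to give a simple proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
Let $e$ be an edge of $\Z^2$.
\begin{itemize}
\item[(i)] If $P$ is admissible and $E[\log^\alpha\omega_e]<\infty$ for some $\alpha\geq1$, then
\[
\PP\Big(\lim_{n\to\infty}\frac{X_n}{n}=0\Big)=1.
\]
\item[(ii)] For every $\alpha<1$ there are two admissible laws with $E[\log^\alpha\omega_e]<\infty$ for which, respectively,
\[
\PP\Big(\lim_{n\to\infty}\frac{X_n}{n}\text{ does not exist}\Big)=1
\qquad\text{and}\qquad
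\PP\Big(\lim_{n\to\infty}\frac{X_n}{n}=(1,0)\Big)=1.
\]
In particular, $\PP(X_n/n\to0)=0$ for both.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{BS}, Part (i) is stated for $\alpha>1$. The critical value $\alpha=1$ needs no extra work here.
\end{remark}

\begin{remark}
The examples of \cite{BS} are built from i.i.d.\ fields. Ours are ergodic, as the theorem requires, but they are not mixing. Neither construction is uniformly elliptic.
\end{remark}

Most of the work in \cite{BS} goes into Part (ii). It uses two random spanning trees made of overlapping ``umbrellas'': the tree of Bramson, Zeitouni and Zerner \cite{BZZ} and a diagonal variant. Each needs a tail estimate for the length of its branches, and a separate analysis of their direction. We replace both trees by an explicit height function on nested grids. The tail estimate becomes the bound \eqref{eq:density} on the density of a grid, and the direction is determined by the corners in Lemma \ref{lem:uphill}.

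Several ingredients are borrowed. From \cite{BS} we keep the use of the Varopoulos--Carne bound, and the idea of steering the walk by conductances that grow superexponentially along directed paths, together with the repeated trials in Proposition \ref{prop:follow}. Our grid lines act as periodic versions of the umbrellas of \cite{BZZ}, and the count in Section \ref{sec:zero} is akin to the proof of \cite[Theorem 1]{BZZ}. Randomly shifted nested grids (odometers) are a standard source of ergodic examples; Barlow, Burdzy and Tim\'ar \cite{BBT} used them to build conductances for which the quenched invariance principle fails. Chaika and Krishnan \cite{CK} used a related construction, a product of two rank one systems, to obtain stationary coalescing directed paths with no asymptotic direction.

Section \ref{sec:zero} contains the proof of Part (i). For Part (ii), we construct the grids and the height function in Section \ref{sec:grids}, and turn them into conductances in Section \ref{sec:env}.

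\section{Moment conditions for speed zero}\label{sec:zero}

To move at linear speed, the walk must visit linearly many sites of exponentially large weight. We will see that a first logarithmic moment leaves too few such sites. We start with the classical bound of \cite{Carne,Var}, and include Carne's proof for completeness.

\begin{lemma}[Varopoulos--Carne]\label{lem:carne}
For every environment $\omega$, site $z$ and time $m\geq1$,
\[
P^\omega(X_m=z)\leq2\sqrt{\pi(z)/\pi(0)}\;\e^{-|z|^2/(2m)}.
\]
\end{lemma}

\begin{proof}
Let $q_j$ be the probability that a sum of $m$ independent fair signs has absolute value $j$, and let $T_j$ be the polynomial of degree $j$ with $T_j(\cos\theta)=\cos j\theta$. Expanding $\cos^m\theta$ gives $L^m=\sum_jq_jT_j(L)$. As $L$ is a self-adjoint contraction of $\ell^2(\pi)$ and $|T_j|\leq1$ on $[-1,1]$, we have $\|T_j(L)\|\leq1$, whence $|T_j(L)(0,z)|\leq\sqrt{\pi(z)/\pi(0)}$. This entry vanishes for $j<|z|$, and $\sum_{j\geq|z|}q_j\leq2\e^{-|z|^2/(2m)}$ by Hoeffding's inequality.
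\end{proof}

\begin{proof}[Proof of Part (i) of Theorem \ref{thm:main}]
The hypothesis implies that $Y=\log^+\pi(0)$ is integrable. Fix $\eps>0$, and let $n$ run over the powers of $2$. Among the at most $5n^2$ sites with $|z|\leq n$, call $z$ \emph{heavy} if $\log\pi(z)>\eps^2n/2$, and let $N_n$ be the number of heavy sites. By stationarity, and summing a geometric series,
\[
E\Big[\sum_n\frac{N_n}{n}\Big]\leq5\,E\Big[\sum_n n\,\mathbf 1_{\{n<2Y/\eps^2\}}\Big]\leq\frac{20\,E[Y]}{\eps^2}<\infty.
\]
Hence $N_n/n\to0$ almost surely.

By Lemma \ref{lem:carne} and a union bound, the $P^\omega$-probability of visiting by time $n$ a site $z$ with $|z|\geq\eps n$ that is not heavy is at most
\[
n\cdot5n^2\cdot2\pi(0)^{-1/2}\,\e^{\eps^2n/4}\,\e^{-\eps^2n/2}.
\]
This is summable, so almost surely there is no such visit when $n$ is large. Since $|X_m|$ changes by one at each step, the walk has then visited a heavy site at every integer distance between $\eps n$ and $\max_{m\leq n}|X_m|$. Therefore
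\[
\max_{m\leq n}|X_m|\leq\eps n+N_n.
\]
Taking $n/2<m\leq n$, we get $\limsup_m|X_m|/m\leq2\eps$ almost surely, and $\eps$ was arbitrary.
\end{proof}

\section{Grids}\label{sec:grids}

The construction has two integer parameters $a\geq b\geq3$. The choice $a=b=3$ will give the example with no speed, and $a>b$ the one with speed $(1,0)$.

\subsection{The nested grids}
Take independent digits $u_j$ and $v_j$, $j\geq0$, with $u_j$ uniform on $\{0,\dots,a-1\}$ and $v_j$ uniform on $\{0,\dots,b-1\}$. We write $P$ for their law too. For $k\geq0$ define the \emph{corner}
\[
c_k=(s_k,t_k)=\Big(\sum_{j<k}u_ja^j,\ \sum_{j<k}v_jb^j\Big),
\]
which is uniform on $\{0,\dots,a^k-1\}\times\{0,\dots,b^k-1\}$, and the \emph{grid}
\[
G_k=\big\{(x,y)\in\Z^2:\ x\in s_k+a^k\Z\ \text{ or }\ y\in t_k+b^k\Z\big\}.
\]
The vertical and horizontal lines that make up $G_k$ cut the plane into open \emph{cells} of width $a^k$ and height $b^k$. We have $\Z^2=G_0\supset G_1\supset G_2\supset\cdots$, and for every site $z$,
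\begin{equation}\label{eq:density}
P(z\in G_k)\leq2b^{-k}.
\end{equation}
So, outside a null set which we discard, every site has a finite \emph{level}
\[
\ell(z)=\min\{k\geq1:z\notin G_k\}.
\]

\subsection{The height function}
The \emph{height} of a site $z=(x,y)$ of level $k$ is
\begin{equation}\label{eq:height}
H(z)=a^k+\big((x-s_k)\bmod a^k\big)+\big((y-t_k)\bmod b^k\big).
\end{equation}
In words, it is $a^k$ plus the distance from $z$ to the lower left vertex of its cell in $G_k$. Since $a\geq b\geq3$,
\begin{equation}\label{eq:range}
a^{\ell(z)}<H(z)<a^{\ell(z)+1},
\end{equation}
so a site of greater level has greater height.

Call a step from $z$ to $z'$ \emph{uphill} if $z'\in\{z+e_1,z+e_2\}$ and $H(z')>H(z)$. The next lemma is all the geometry we need.

\begin{lemma}\label{lem:uphill}
\textup{(a)} There is an uphill step from every site.

\textup{(b)} Every infinite path of uphill steps visits $c_k$ for all large $k$.
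\end{lemma}

\begin{proof}
(a) A site $z$ of level $k$ lies on a line of $G_{k-1}$. Move one step right or up along this line, to $z'$. Then $\ell(z')\geq k$. If $\ell(z')>k$, the step is uphill by \eqref{eq:range}. If $\ell(z')=k$, then $z$ and $z'$ lie in the same cell of $G_k$, and $H(z')=H(z)+1$.

(b) By \eqref{eq:range} the level never decreases along the path, so once the path enters $G_k$ it stays in $G_k$. Fix a finite box containing the origin and the starting point. For all large $k$ this box is disjoint from $G_k$, so the path starts in the cell of the origin,
\[
(s_k-a^k,s_k)\times(t_k-b^k,t_k).
\]
Moving only right and up, it reaches the top or the right side of this cell. On the top side, to the left of $c_k$, a step up would leave $G_k$; so the path moves right until it reaches $c_k$. On the right side it likewise moves up until it reaches $c_k$.
\end{proof}

\section{The environment}\label{sec:env}

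We give the same conductance to the two edges that enter a site from the left and from below:
\begin{equation}\label{eq:omega}
\omega_{\{z-e_1,z\}}=\omega_{\{z-e_2,z\}}=\big(H(z)!\big)^2,\qquad z\in\Z^2.
\end{equation}
This defines every conductance exactly once.

\begin{prop}\label{prop:moments}
The law of $\omega$ is admissible. If $\alpha<1$ and $a^\alpha<b$, then $E[\log^\alpha\omega_e]<\infty$.
\end{prop}

\begin{proof}
View $c_k$ as an element of $(\Z/a^k\Z)\times(\Z/b^k\Z)$. The law of the sequence $(c_k)$ is determined by two properties: each $c_k$ is uniform, and $c_{k+1}$ reduces to $c_k$. Adding a fixed $z\in\Z^2$ to all the $c_k$ preserves both properties, and translates the grids, the heights and the conductances by $z$. So $\omega$ is stationary. By \eqref{eq:omega}, horizontal and vertical conductances then have the same law.

If $A$ is a translation invariant event, the same operation shows that $P(A\mid c_k=q)=P(A\mid c_k=q+z)$ for all $q$ and $z$. Thus $A$ is independent of $c_k$, which determines $c_0,\dots,c_{k-1}$. As this holds for every $k$, the event $A$ is independent of itself. This proves ergodicity.

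For the moment bound we may assume $\alpha>0$, because $\log\omega_e>1$. Take $e=\{-e_1,0\}$. The event $\{\ell(0)=k\}$ has probability at most $2b^{1-k}$ by \eqref{eq:density}, and on it $\log\omega_e\leq2H(0)\log H(0)\leq2a^{k+1}\log a^{k+1}$ by \eqref{eq:range}. Hence, for some constant $C$,
\[
E[\log^\alpha\omega_e]\leq C\sum_{k\geq1}k\Big(\frac{a^\alpha}{b}\Big)^k<\infty.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:follow}
Almost surely, all but finitely many steps of the walk are uphill.
\end{prop}

\begin{proof}
Call a step a \emph{slip} if it is not uphill. From a site of height $h$, every slip uses an edge of conductance at most $(h!)^2$, by \eqref{eq:omega}. By Lemma \ref{lem:uphill}(a), one of the four steps is uphill, and its edge has conductance at least $((h+1)!)^2$. So the walk slips with probability at most $3/(h+1)^2$.

Heights are integers, are at least $4$, and increase strictly until the first slip. From any starting site, the probability of ever slipping is therefore at most
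\[
\sum_{h\geq4}\frac{3}{(h+1)^2}\leq\frac34.
\]
By the strong Markov property, the probability of at least $j$ slips is at most $(3/4)^j$.
\end{proof}

Apply Lemma \ref{lem:uphill}(b) to the walk after its last slip. Almost surely, for all large $k$, it visits $c_k$ at some time $n_k$ after that slip:
\begin{equation}\label{eq:corners}
X_{n_k}=(s_k,t_k),\qquad\text{and moreover}\qquad\lim_{n\to\infty}\frac{X_n^1+X_n^2}{n}=1.
\end{equation}
The times $n_k$ are non-decreasing because $s_k+t_k$ is, and they tend to infinity because $\ell(c_k)>k$. It remains to look at the digits.

\begin{prop}\label{prop:nospeed}
If $a=b=3$, then almost surely $X_n/n$ does not converge.
\end{prop}

\begin{prop}\label{prop:speed}
If $a>b$, then almost surely $X_n/n\to(1,0)$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:nospeed}]
Almost surely $(u_k,v_k)=(2,0)$ for infinitely many $k$, and for these $k$ we have $s_{k+1}\geq2\cdot3^k>2t_{k+1}$. By \eqref{eq:corners}, $\limsup_nX_n^1/n\geq2/3$. In the same way the digits $(0,2)$ give $\liminf_nX_n^1/n\leq1/3$.
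\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:speed}]
The probabilities $P(s_k<kb^k)\leq k(b/a)^k$ are summable, so almost surely $s_k\geq kb^k$ for all large $k$. After the last slip both coordinates of the walk are non-decreasing. Hence, for large $k$ and $n_k\leq n\leq n_{k+1}$,
\[
0\leq\frac{X_n^2}{X_n^1}\leq\frac{t_{k+1}}{s_k}\leq\frac{b^{k+1}}{kb^k}=\frac bk.
\]
So $X_n^2/X_n^1\to0$, and \eqref{eq:corners} gives the claim.
\end{proof}

\begin{proof}[Proof of Part (ii) of Theorem \ref{thm:main}]
Let $\alpha<1$. For the first law take $a=b=3$. For the second take $a=b+1$, with $b\geq3$ so large that $(b+1)^\alpha<b$. In both cases $a^\alpha<b$, and Propositions \ref{prop:moments}, \ref{prop:nospeed} and \ref{prop:speed} complete the proof.
\end{proof}

\end{document}
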